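\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sh}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\ind}{\mathbf 1}

\title[Fluctuations for internal DLA, one site at a time]
{A single-site proof of logarithmic fluctuation bounds for internal DLA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asselah and Gaudilli\`ere proved that, in dimension $d\ge2$, the internal DLA
cluster with the volume of a ball of radius $n$ has inner error $O(\log n)$ and
outer error $O(\log^2 n)$. We give a short proof of this theorem. We stop the
particles on a sphere and count those stopped at one given site. A product
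identity shows that this number is positive at every site of the spheres well
inside radius $n$, which is the inner bound. The same identity shows that it is
$O(\log n)$ on the spheres beyond radius $n$, and the outer bound follows by
counting. The only result used without proof is the classical expansion of
Green's function.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Internal diffusion limited aggregation (internal DLA) is an increasing sequence
of random subsets of $\Z^d$. Let $S_1,S_2,\dots$ be independent simple random
walks from the origin. Starting from $A(0)=\varnothing$, put
\[
\tau_k=\min\{t\ge0: S_k(t)\notin A(k-1)\},\qquad
A(k)=A(k-1)\cup\{S_k(\tau_k)\}.
\]
The particles are called \emph{explorers}, and $A(N)$ is the \emph{cluster} on
which the first $N$ of them settle.

The model goes back to Meakin and Deutch \cite{MD} and to Diaconis and Fulton
\cite{DF}. Lawler, Bramson and Griffeath \cite{LBG} showed that large clusters
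are close to Euclidean balls. To measure how close, write $\|\cdot\|$ for the
Euclidean norm and $\B_r=\{y\in\Z^d:\|y\|<r\}$. For an integer $n$ and
$N=|\B_n|$, the inner and outer errors are
\[
\delta_I(n)=n-\sup\{r\ge0:\B_r\subset A(N)\},\qquad
\delta_O(n)=\inf\{r\ge0:A(N)\subset\B_r\}-n.
\]
Lawler \cite{L} bounded both by $n^{1/3}$ times a power of $\log n$. Our subject
is the following improvement, whose almost sure form is Theorem~1.2 of
\cite{AG1}.

\begin{theorem}[Asselah and Gaudilli\`ere]\label{thm-main}
Let $d\ge2$ and $\beta>0$. There is a constant $A_{d,\beta}$ such that, for all
large $n$,
\begin{equation}\label{eq-main}
P\bigl(\delta_I(n)\le A_{d,\beta}\log n\ \text{ and }\
\delta_O(n)\le A_{d,\beta}\log^2 n\bigr)\ge1-n^{-\beta}.
\end{equation}
In particular there is a constant $A_d$ such that, almost surely,
$\delta_I(n)\le A_d\log n$ and $\delta_O(n)\le A_d\log^2n$ for all large $n$.
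\end{theorem}

The second assertion follows from the first by taking $\beta=2$ and using the
Borel--Cantelli lemma. What is new here is the proof. Sharper bounds are known:
both errors are $O(\log n)$ when $d=2$ and $O(\sqrt{\log n})$ when $d\ge3$
\cite{JLS1,JLS2,AG2}. We do not recover these refinements.

\subsection*{On earlier proofs}
The proof in \cite{AG1} cuts space into shells, cells and tiles, and estimates
the number of explorers that cross a tile. To deduce that the nearby cell gets
covered, it introduces a second growth model, the flashing process, proves a
uniform hitting property for that model, and couples it with internal DLA. It
also needs a sharp expansion, due to Blach\`ere, of the time spent by a walk in
an annulus. The sequel \cite{AG2} keeps the tiles and adds a large deviation
estimate for covering a ball. For the outer error it uses the flashing process
and an estimate that excludes thin tentacles (see \cite{JLS1} and the
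correction \cite{AG3}).

Jerison, Levine and Sheffield \cite{JLS1,JLS2} sum an approximate Poisson kernel
over the cluster and obtain a martingale. Their control of its quadratic
variation depends on a bound for the outer error. So they improve the two errors
alternately, and they use the thin tentacle estimate along the way.

The proof below has no cells, no auxiliary growth model, no tentacle estimate
and no alternation between the two errors.

\subsection*{On counting explorers at one site}
Stop the explorers when they leave $\B_R$. Let $A_R$ be the set of sites of
$\B_R$ on which explorers have settled, and let $W_R(z)$ be the number stopped at
a boundary site $z$. If $p(y)$ is the probability that a walk from $y$ exits
$\B_R$ at $z$, then
\begin{equation}\label{eq-product}
E\Bigl[(1+\lambda)^{W_R(z)}\prod_{y\in A_R}\bigl(1+\lambda p(y)\bigr)\Bigr]
=\bigl(1+\lambda p(0)\bigr)^N\qquad(\lambda>-1).
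\end{equation}
We use this identity twice.

For the inner error we take the sphere through $z$, that is $R=\|z\|$, and
$\lambda=-1/2$. The inclusion $A_R\subset\B_R$ gives
$P(W_R(z)=0)\le n^Ce^{-c(n-R)}$. A site at which an explorer is stopped belongs
to the cluster, so nothing remains to be covered.

For the outer error we take $R\ge n$ and $\lambda=1$. The inner bound now shows
that no boundary site receives more than $K=O(\log n)$ explorers. Each site that
receives an explorer keeps one. Hence at least a fraction $1/K$ of the part of
the cluster outside $\B_R$ lies in $\B_{R+1}$, and the cluster is exhausted
after about $K\log N$ unit layers.

Several ingredients are borrowed. Identity \eqref{eq-product} is the generating
function form of the comparison between explorers and free walks in \cite{LBG}.
Bounding the tails of $W_R$ by a quotient of two Laplace transforms is an idea of
\cite[Sections~4.2 and~4.3]{AG1}. It is applied there to tiles, and in the proof
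of \cite[Lemma~1.3]{AG2} to a site deep inside a ball. Detecting a single site
with a Poisson kernel is central to \cite{JLS1}, and draining the explorers shell
by shell is the scheme of \cite{L} and \cite{AG1}. Our estimates on $p$ have
close relatives in \cite{L,AG1,JLS2}, and the test function in
Lemma~\ref{lem-mean} is the one used for the divisible sandpile in \cite{LP}.
Our contribution is the observation that the quotient of Laplace transforms is
already accurate enough at a single boundary site, and that this reduces the
outer bound to a deterministic count.

\subsection*{Outline of the paper}
Section~\ref{sec-notation} fixes the notation. Section~\ref{sec-stopped}
constructs the stopped clusters, proves \eqref{eq-product}, and states the
estimates on $p$ that we need. Theorem~\ref{thm-main} is proved in
Section~\ref{sec-fluct}. The estimates on $p$ are derived from summation by parts
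in Section~\ref{sec-potential}.

\section{Notation and standard tools}\label{sec-notation}

\subsection{Notation}
The letters $c$ and $C$ stand for positive constants that depend only on $d$ and
may change from line to line. We write $x\sim y$ for nearest neighbors,
$\partial\Lambda$ for the set of sites outside $\Lambda$ with a neighbor in
$\Lambda$, and $f(\Lambda)=\sum_{y\in\Lambda}f(y)$. Radii are real unless stated
otherwise, and $\B_\infty=\Z^d$. Note that
$\partial\B_R\subset\B_{R+1}\setminus\B_R$. A function $f$ is harmonic on
$\Lambda$ if
\[
\Delta f(x):=\frac1{2d}\sum_{y\sim x}\bigl(f(y)-f(x)\bigr)
\]
vanishes for all $x\in\Lambda$. Let $v_d$ be the volume of the Euclidean unit
ball. Placing a unit cube around each site shows that
\begin{equation}\label{eq-volume}
v_d(n-\sqrt d)^d\le|\B_n|\le v_d(n+\sqrt d)^d\qquad(n\ge\sqrt d).
\end{equation}

\subsection{Standard tools}
Let $g$ be Green's function of simple random walk if $d\ge3$, and minus the
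potential kernel if $d=2$. By \cite[Theorems~4.3.1 and~4.4.4]{LL},
\begin{equation}\label{eq-green}
\Delta g=-\ind_{\{0\}}\qquad\text{and}\qquad
\bigl|g(y)-\gamma(\|y\|)\bigr|\le C\|y\|^{-d}\quad(y\ne0).
\end{equation}
Here $\gamma(t)=\frac{2}{(d-2)v_d}t^{2-d}$ if $d\ge3$, and
$\gamma(t)=-\frac2\pi\log t+\text{const}$ if $d=2$. In both cases
$\gamma'(t)=-2t^{1-d}/v_d$.

We also use the elementary inequalities
\begin{equation}\label{eq-log}
e^{t-t^2}\le1+t\le e^t\qquad(t\ge-1/2).
\end{equation}

\section{The stopped process}\label{sec-stopped}

\subsection{Construction}
We use the representation of Diaconis and Fulton \cite{DF}. Each site carries an
infinite stack of arrows. All arrows are independent, and each points to a
uniformly chosen neighbor. Initially $N\ge1$ explorers stand at the origin. A
\emph{move} at $x$ is allowed when $x$ holds at least two explorers, and it sends
one of them along the first unused arrow of $x$. Thus a site that is occupied
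stays occupied. A finite sequence of moves in $\B_R$ is \emph{complete in $\B_R$}
if it leaves at most one explorer on each site of $\B_R$.

Leave one explorer at the origin, and move the others one after another, each
until it is alone on its site. Every step reads a new arrow, so this is the
internal DLA dynamics. It almost surely yields a sequence that is complete in
$\Z^d$, and the final occupied set has the law of $A(N)$. Since
\eqref{eq-main} concerns only this law, we call that set $A(N)$ from now on.

The next lemma is the abelian property of \cite{DF}. We include its usual proof.

\begin{lemma}\label{lem-abelian}
Almost surely, for every $R\in[1,\infty]$, every sequence of moves in $\B_R$
extends to one that is complete in $\B_R$, and all such complete sequences end in
the same configuration $\eta_R$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a sequence of moves in $\B_R$, and let $\sigma'$ be complete in
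$\B_{R'}$, with $R'\ge R$. We claim that $\sigma$ makes no more moves than
$\sigma'$ at any site. Otherwise, consider the first move of $\sigma$ that breaks
this rule, say at $x$. Just before it, $x$ has emitted as many explorers as in
the whole of $\sigma'$. No site has emitted more than in $\sigma'$, so $x$ has
received no more than in $\sigma'$. Therefore $x$ holds at most one explorer, and
the move is not allowed.

With $R'=\infty$, the claim bounds the length of all sequences, which gives the
extension. With $R'=R$, it shows that two complete sequences use the same arrows.
\end{proof}

For finite $R$, the configuration $\eta_R$ has one explorer on each site of a set
$A_R\subset\B_R$, which contains the origin. The other explorers are on
$\partial\B_R$, and we write $W_R(z)=\eta_R(z)$ for $z\in\partial\B_R$. By
Lemma~\ref{lem-abelian}, if $R\le R'$ then $\eta_{R'}$ can be reached from
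$\eta_R$ by further moves. Consequently,
\begin{equation}\label{eq-monotone}
\text{a site occupied in $\eta_R$ is occupied in $\eta_{R'}$ for all $R'\ge R$,
and belongs to $A(N)$.}
\end{equation}

\subsection{The product identity}
Given $1\le R<\infty$ and $z\in\partial\B_R$, let $p(y)=p_{R,z}(y)$ be the
probability that the first site outside $\B_R$ visited by a walk from $y$ is $z$.
Then $0\le p\le1$, the function $p$ is harmonic on $\B_R$, and $p=\ind_{\{z\}}$
outside $\B_R$.

\begin{lemma}\label{lem-product}
Identity \eqref{eq-product} holds for every $\lambda>-1$.
\end{lemma}

\begin{proof}
Put $h=1+\lambda p$. Make moves in $\B_R$ according to a fixed rule until
$\eta_R$ is reached, and follow the product of the values of $h$ at the positions
of the $N$ explorers. A move at $x$ replaces one factor $h(x)$ by the value of
$h$ at a uniform neighbor of $x$, chosen independently of the past. Since $h$ is
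harmonic on $\B_R$, the product is a bounded martingale. It starts at $h(0)^N$
and ends at $(1+\lambda)^{W_R(z)}\prod_{y\in A_R}h(y)$.
\end{proof}

The following estimates on $p$ are proved in Section~\ref{sec-potential}.

\begin{proposition}\label{prop-kernel}
Let $R\ge1$, $z\in\partial\B_R$ and $p=p_{R,z}$. Then
\begin{gather}
\bigl|p(\B_r)-v_dr^dp(0)\bigr|\le C\qquad(1\le r\le R),\label{eq-K1}\\
p(0)\le CR^{1-d}\qquad\text{and}\qquad
\sum_{y\in\B_R}p(y)^2\le C\log(2R).\label{eq-K2}
\end{gather}
Moreover, every site $z\ne0$ belongs to $\partial\B_{\|z\|}$, and
\begin{equation}\label{eq-K3}
p(0)\ge cR^{1-d}\qquad\text{if }R=\|z\|.
\end{equation}
\end{proposition}

\section{Fluctuations}\label{sec-fluct}

We now prove \eqref{eq-main}. Throughout, $N=|\B_n|$ and $n$ is large in terms of
$d$ and $\beta$.

\subsection{The inner error}
Let $z$ be a site with $0<\|z\|\le n-\sqrt d$, and take $R=\|z\|$. Apply
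\eqref{eq-product} with $\lambda=-1/2$, and keep only the event $\{W_R(z)=0\}$.
The factors $1-p(y)/2$ lie in $[1/2,1]$, and $A_R\subset\B_R$, so
\[
P\bigl(W_R(z)=0\bigr)\prod_{y\in\B_R}\Bigl(1-\frac{p(y)}2\Bigr)
\le\Bigl(1-\frac{p(0)}2\Bigr)^N.
\]
By \eqref{eq-log}, and then \eqref{eq-K1} and \eqref{eq-K2},
\begin{align*}
P\bigl(W_R(z)=0\bigr)
&\le\exp\Bigl(-\frac12\bigl(Np(0)-p(\B_R)\bigr)
+\frac14\sum_{y\in\B_R}p(y)^2\Bigr)\\
&\le\exp\Bigl(-\frac12\bigl(N-v_dR^d\bigr)p(0)+C\log n\Bigr).
\end{align*}
From \eqref{eq-volume} we have $N-v_dR^d\ge v_d(n-\sqrt d-R)R^{d-1}$. Together
with \eqref{eq-K3}, this gives
\begin{equation}\label{eq-inner}
P\bigl(W_{\|z\|}(z)=0\bigr)\le n^Ce^{-c(n-\|z\|)}.
\end{equation}

For a constant $a\ge1$, set $r=n-a\log n$ and
\[
\I=\bigl\{W_{\|z\|}(z)\ge1\text{ for all }z\in\B_r\setminus\{0\}\bigr\}.
\]
Summing \eqref{eq-inner} over at most $(2n)^d$ sites, we can fix $a=a(d,\beta)$
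so that $P(\I^c)\le\frac12n^{-\beta}$. By \eqref{eq-monotone},
\begin{equation}\label{eq-filled}
\text{on $\I$,}\qquad\B_r\subset A_R\subset A(N)\quad\text{for all }R\ge n.
\end{equation}
In particular $\delta_I(n)\le a\log n$ on $\I$.

\subsection{The outer error}
Let $R\in[n,2n]$ be an integer and $z\in\partial\B_R$. Apply \eqref{eq-product}
with $\lambda=1$, and keep only the event $\I$. The factors $1+p(y)$ are at least
$1$, so \eqref{eq-filled} yields
\[
E\bigl[2^{W_R(z)}\ind_\I\bigr]\prod_{y\in\B_r}\bigl(1+p(y)\bigr)
\le\bigl(1+p(0)\bigr)^N.
\]
As before, \eqref{eq-log}, \eqref{eq-K1} and \eqref{eq-K2} give
\begin{align*}
E\bigl[2^{W_R(z)}\ind_\I\bigr]
&\le\exp\Bigl(Np(0)-p(\B_r)+\sum_{y\in\B_r}p(y)^2\Bigr)\\
&\le\exp\Bigl(\bigl(N-v_dr^d\bigr)p(0)+C\log n\Bigr)\le n^{Ca}.
\end{align*}
The last step uses $N-v_dr^d\le Can^{d-1}\log n$, from \eqref{eq-volume}, and
$p(0)\le Cn^{1-d}$.

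Let $K=b\log n$. By Markov's inequality,
$P(\I\cap\{W_R(z)>K\})\le n^{Ca}2^{-K}$. There are at most $Cn^d$ pairs $(R,z)$.
Hence we can fix $b=b(d,\beta)\ge1$ so that, with probability at least
$1-n^{-\beta}$, the event $\I$ occurs and
\begin{equation}\label{eq-load}
W_R(z)\le K\qquad\text{for all integers $R\in[n,2n]$ and all
$z\in\partial\B_R$.}
\end{equation}

The rest is deterministic. Assume \eqref{eq-load}, and put
$V(R)=|A(N)\setminus\B_R|$. By \eqref{eq-monotone}, $A(N)$ contains $A_R$ and
every $z\in\partial\B_R$ with $W_R(z)\ge1$. So for every integer $R\in[n,2n]$,
\[
V(R)\le N-|A_R|=\sum_{z\in\partial\B_R}W_R(z)
\le K\,\bigl|A(N)\cap\partial\B_R\bigr|\le K\bigl(V(R)-V(R+1)\bigr).
\]
That is, $V(R+1)\le(1-1/K)V(R)$. Take $m=\lfloor K\log N\rfloor+1$, which is at
most $n$. Then $V(n+m)\le Ne^{-m/K}<1$, so $A(N)\subset\B_{n+m}$ and
\[
\delta_O(n)\le m\le(d+1)\,b\log^2n.
\]
This proves Theorem~\ref{thm-main} with $A_{d,\beta}=\max\{a,(d+1)b\}$.\qed

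\section{Estimates from potential theory}\label{sec-potential}

It remains to prove Proposition~\ref{prop-kernel}. We apply one summation by
parts formula to three test functions. If $h$ is harmonic on $\B_r$ and $F$ is
any function on $\Z^d$, then
\begin{equation}\label{eq-parts}
\sum_{y\in\B_r}h(y)\Delta F(y)
=\frac1{2d}\sum_{\substack{x\in\B_r,\ w\notin\B_r\\ x\sim w}}
\bigl(h(x)F(w)-h(w)F(x)\bigr).
\end{equation}
Indeed, the left side is the sum of $h\Delta F-F\Delta h$ over $\B_r$, and the
two contributions of each edge inside $\B_r$ cancel. The sites $x$ and $w$ on the
right lie in the shell
\[
\Sh_r=\{y\in\Z^d:r-1\le\|y\|<r+1\},
\]
which we define for all real $r$. For each site $y$, we also fix a unit vector
$e_y\in\Z^d$ that maximizes $y\cdot e_y$, so that $y\cdot e_y\ge\|y\|/\sqrt d$.

\subsection{An approximate mean value property}

\begin{lemma}\label{lem-mean}
If $r\ge1$ and $h:\Z^d\to[0,\infty)$ is harmonic on $\B_r$, then
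\[
\bigl|h(\B_r)-v_dr^dh(0)\bigr|\le C\,h(\Sh_r).
\]
\end{lemma}

\begin{proof}
Take $F(y)=\|y\|^2-r^2+v_dr^d\bigl(g(y)-\gamma(r)\bigr)$. Then
$\Delta F=1-v_dr^d\ind_{\{0\}}$, and the left side of \eqref{eq-parts} equals
$h(\B_r)-v_dr^dh(0)$. So it suffices to check that $|F|\le C$ on $\Sh_r$. This is
clear for $r\le2$. For $r\ge2$, \eqref{eq-green} shows that
$|F(y)-\varphi(\|y\|)|\le C$ on $\Sh_r$, where
\[
\varphi(t)=t^2-r^2+v_dr^d\bigl(\gamma(t)-\gamma(r)\bigr).
\]
Now $\varphi(r)=\varphi'(r)=0$, and $\varphi''(t)=2+2(d-1)(r/t)^d\le C$ for
$t\ge r/2$. Hence $|\varphi|\le C$ on $[r-1,r+1]$.
\end{proof}

\subsection{The mass of a shell}

\begin{lemma}\label{lem-shell}
Let $R\ge1$, $z\in\partial\B_R$ and $p=p_{R,z}$. Then $p(\Sh_r)\le C$ for every
real $r$.
\end{lemma}

\begin{proof}
Let $\psi:\R\to\R$ be the $C^1$ function that vanishes on $(-\infty,r-2]$, has
$\psi''=1$ on $(r-2,r+2)$, and is affine on $[r+2,\infty)$. It is convex and
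$0\le\psi'\le4$. Thus $F(y)=\psi(\|y\|)-\psi(R+1)$ is convex on $\R^d$, and its
second differences along all axes are nonnegative.

Let $y\in\Sh_r$ and $s=\|y+e_y\|-\|y\|$. Then $1/\sqrt d\le s\le1$: for $y\ne0$
the lower bound follows by projecting $y+e_y$ on the direction of $y$, and for
$y=0$ we have $s=1$. The triangle inequality gives $\|y-e_y\|\ge\|y\|-s$, whence
\[
F(y+e_y)+F(y-e_y)-2F(y)\ge\psi(\|y\|+s)+\psi(\|y\|-s)-2\psi(\|y\|)=s^2\ge\frac1d.
\]
Therefore $\Delta F\ge\frac1{2d^2}\ind_{\Sh_r}$ on $\Z^d$.

Apply \eqref{eq-parts} on $\B_R$ with $h=p$. The terms $p(x)F(w)$ are
nonpositive, since $\|w\|<R+1$. The terms $-p(w)F(x)$ vanish unless $w=z$, and
then they are at most $8$, since $\|x\|\ge R-1$. So
$p(\Sh_r\cap\B_R)\le16d^2$. Outside $\B_R$, the total mass of $p$ is $1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-kernel}}
Estimate \eqref{eq-K1} is Lemma~\ref{lem-mean} for $h=p$, combined with
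Lemma~\ref{lem-shell}.

For \eqref{eq-K2}, let $y$ be a site with $\rho:=R-\|y\|\ge1$. The function
$p(y+\cdot)$ is harmonic on $\B_\rho$, and $y+\B_{\rho+1}$ is covered by at most
$3\rho$ shells. The two lemmas give
\[
v_d\rho^dp(y)\le C\,p(y+\B_{\rho+1})\le C\rho,
\qquad\text{so that}\qquad p(y)\le C\bigl(R-\|y\|\bigr)^{1-d}.
\]
The case $y=0$ is the first bound in \eqref{eq-K2}. Since $d\ge2$ and $p\le1$, it
also follows that $p\le C/j$ on $\Sh_{R-j}$ for each integer $j\ge1$. These
shells cover $\B_R$ as $j$ runs from $1$ to $\lceil R\rceil$. By
Lemma~\ref{lem-shell} again,
\[
\sum_{y\in\B_R}p(y)^2\le\sum_{j=1}^{\lceil R\rceil}\frac Cj\,p(\Sh_{R-j})
\le C\log(2R).
\]

Finally, let $z\ne0$ and $R=\|z\|$. As $z\cdot e_z\ge1$, the neighbor $z'=z-e_z$
satisfies
\[
R^2-\|z'\|^2=2\,z\cdot e_z-1\ge z\cdot e_z\ge R/\sqrt d.
\]
In particular $z'\in\B_R$ and $z\in\partial\B_R$. Apply \eqref{eq-parts} on
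$\B_R$ with $h=p$ and $F(y)=\|y\|^2-R^2$. Here $\Delta F=1$, and every term on
the right is nonnegative. Keeping only the edge $(z',z)$, we get
$p(\B_R)\ge R/(2d^{3/2})$. By \eqref{eq-K1},
\[
v_dR^dp(0)\ge\frac{R}{2d^{3/2}}-C,
\]
which proves \eqref{eq-K3} for all but finitely many $z$. For the remaining ones
it is enough to know that $p(0)>0$. This holds because iterating the step
$z\mapsto z'$ joins $z$ to the origin by a path along which the norm strictly
decreases.\qed

\end{document}
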